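\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}

\title{Complementarity in the Hats of the Multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The light-cone time cut-off is dual to the causal patch measure, but both
diverge in ``hats'', the bubbles with vanishing cosmological constant.
Existing proofs leave these bubbles out. I extend the duality to hats,
treated as open FRW universes that do not collide. Let light-cone time be
defined by an arbitrary finite measure on the future boundary. Whenever it
regulates a hat, it reproduces the relative probabilities recorded there by a
single observer, apart from a sparse set of cut-off values. The number of
events then grows at least like $e^{6t}$, so inhabited hats dominate. I give
explicit cut-offs with no exceptional values. One of them leaves light-cone
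time unchanged outside hats and is dual to the regulated causal patch ensemble
with attractor initial conditions.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A global cut-off extracts probabilities from eternal inflation by counting the
events that precede a time $t$ and then removing the cut-off:
\begin{equation}
  \frac{p_I}{p_J}=\lim_{t\to\infty}\frac{N_I(t)}{N_J(t)}~.
  \label{eq-global}
\end{equation}
Building on an idea of Garriga and Vilenkin~\cite{GarVil08},
Bousso~\cite{Bou09} proposed to use the light-cone time
\begin{equation}
  t(p)=-\frac13\log\epsilon(p)~.
  \label{eq-t}
\end{equation}
Here $\epsilon(p)$ is the volume, on an initial surface $\Sigma_0$, of those
geodesics orthogonal to $\Sigma_0$ that enter the future of $p$. He showed
that in homogeneous, spatially flat regions with $\Lambda>0$, this cut-off
agrees with the causal patch measure~\cite{Bou06}, which counts events in the
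past of one worldline.

The duality has since been strengthened. Bousso and Yang~\cite{BouYan09}
removed the restriction to homogeneous, expanding regions. Bousso, Freivogel,
Leichenauer and Rosenhaus~\cite{BFLR10} replaced the geodesics by a volume
intrinsic to the boundary. Harlow, Shenker, Stanford and
Susskind~\cite{HSSS11} gave a solvable model, and Bousso and Mainemer
Katz~\cite{BouMai12} found local duals of other global cut-offs. The proofs in
Refs.~\cite{BouYan09,BFLR10,BouMai12} rest on an attractor law,
\begin{equation}
  N_I(t)\sim \check N_I\, e^{\gamma t}~,\qquad 0<\gamma<3~.
  \label{eq-attr}
\end{equation}

This law fails in hat domains, the interiors of stable $\Lambda=0$ bubbles.
All geodesics entering such a bubble end at one boundary point, so $t$ is
constant inside it and $N_I$ diverges at finite $t$. The causal patch diverges
too. Ref.~\cite{BouYan09} therefore excludes hat domains, and the construction
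of Ref.~\cite{BFLR10} assumes that none are produced. Ref.~\cite{Bou09} left
their treatment as an open problem. It suggested that a different definition
of $\epsilon$ might cure the divergence, perhaps by using the null part of the
boundary.

On the local side a regulator is known. An observer in a hat, the ``census
taker''~\cite{FreSek06,Sus07,SekSus09}, can count the events in his past
light-cone at a finite time and take the late-time limit of their ratios. This
prescription is described in Freivogel's review~\cite{Fre11}, where it is set
aside in the discussion of global-local duality. To my knowledge no global
dual has been given for it.

I will show that, for events inside hat domains, its dual is light-cone time.
No particular definition of the boundary volume is needed: \emph{every} finite
measure on the boundary that regulates a hat gives the census taker's
probabilities. The proof does not use Eq.~(\ref{eq-attr}), and I will show
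that no boundary volume can restore that law in a hat.

\paragraph{Outline}
In Sec.~\ref{sec-hat}, I state my assumptions and compute the census taker's
probabilities. In Sec.~\ref{sec-volume}, I determine which boundary volumes
regulate a hat, and I prove that all of them give $N_I\gtrsim e^{6t}$.
Sec.~\ref{sec-equiv} proves the duality for each type of hat. It holds outside
a set of cut-offs of finite total length, and an example shows that this
qualification is necessary. Sec.~\ref{sec-explicit} constructs cut-offs for
which no qualification is needed. The first uses light rays in place of
geodesics. The others also match the relative weights of different types of
hat, and so give a duality for the whole ensemble of causal patches.
Consequences and limitations are discussed in Sec.~\ref{sec-discussion}.

\section{Hat domains and the census taker}
\label{sec-hat}

\subsection{Assumptions}

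I describe hats in the FRW approximation, which Ref.~\cite{BFLR10} uses for
bubbles with $\Lambda\neq0$. Precisely, I assume the following.

\begin{itemize}
\item[(A)] The hat domains, labelled by $h$, are disjoint. Each contains the
  future of each of its points and is an open FRW universe~\cite{CDL80},
  \begin{equation}
    ds^2=a(\eta)^2\left(-d\eta^2+d\xi^2+\sinh^2\!\xi\,d\Omega^2\right)~,
    \qquad -\infty<\eta<\infty~.
  \end{equation}
\item[(B)] There may be infinitely many hats, but they come in finitely many
  types $m$, specified for example by the vacuum and its parent. In a hat of
  type $m$, the expected number of events $I$ per unit comoving volume in the
  interval $d\eta$ is a measure $n_{Im}(d\eta)$, independent of position. The
  origin of $\eta$ is chosen for each type so that the events of interest have
  $\eta\geq0$, and
  \begin{equation}
    Z_{Im}\equiv\int e^{-2\eta}\,n_{Im}(d\eta)<\infty~.
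    \label{eq-Z}
  \end{equation}
\end{itemize}
Eq.~(\ref{eq-Z}) holds, in particular, if only finitely many events occur per
comoving volume. Numbers of events in hats will always mean expectation values
computed from (B). Until Sec.~\ref{sec-explicit}, the spacetime outside the
hat domains is arbitrary.

\subsection{The boundary of a hat}

The map $(X^0,\mathbf X)=e^\eta(\cosh\xi,\mathbf n\sinh\xi)$, with $\mathbf n$
a unit vector, takes a hat domain conformally onto the interior of the forward
light-cone in Minkowski space. Points of the future causal boundary are
identified with the pasts of inextendible causal curves~\cite{GKP72}. In the
cone, such a past is either the whole domain or its intersection with a
half-space
\begin{equation}
  X^0-\mathbf y\cdot\mathbf X<u~,\qquad |\mathbf y|=1~,\quad u>0~.
  \label{eq-half}
\end{equation}
The first case is the tip of the hat. The second gives its null portion, which
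has one generator for each $\mathbf y$. I will say that $p$ \emph{reaches} a
boundary point if $p$ lies in the corresponding past.

It is convenient to use coordinates $w\in\mathbb R^2$, $\zeta>0$ and
$s=e^{2\eta}$, defined by
\begin{equation}
  X^0-X^3=\frac1\zeta~,\qquad (X^1,X^2)=\frac w\zeta~,\qquad
  X^0+X^3=\frac{|w|^2}{\zeta}+s\zeta~.
\end{equation}
With the exception of one generator, the half-spaces (\ref{eq-half}) can be
written as
\[
  (X^0+X^3)-2w'\cdot(X^1,X^2)+|w'|^2(X^0-X^3)<\ell~,
\]
where $w'\in\mathbb R^2$ labels the generator and $\ell>0$. Hence
$p=(w,\zeta,s)$ reaches $(w',\ell)$ if and only if
\begin{equation}
  \frac{|w-w'|^2}{\zeta}+s\,\zeta<\ell~.
  \label{eq-reach}
\end{equation}
On the exceptional generator the condition is a lower bound on $\zeta$,
independent of $s$.

At fixed $s$, the pair $(w,\sqrt s\,\zeta)$ gives the usual upper half-space
coordinates of hyperbolic space. The comoving volume element is therefore
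$d\Pi/s$, where
\begin{equation}
  d\Pi=\frac{d^2w\,d\zeta}{\zeta^3}~.
\end{equation}
So events $I$ are distributed according to $\nu_{Im}(ds)\,d\Pi$. Here
$\nu_{Im}$ is the measure $e^{-2\eta}n_{Im}$ expressed in terms of $s$. It is
supported on $s\geq1$ and has total mass $Z_{Im}$.

\subsection{The regulated causal patch}

Follow any inextendible causal curve in a hat up to the time $\eta_{\rm c}$.
Its past meets the slice $\eta$ in a ball of radius $\rho=\eta_{\rm c}-\eta$.
The comoving volume of this ball is $\pi(\sinh2\rho-2\rho)$; see
Ref.~\cite{BFLR11} for its role in the causal patch measure. The volume is
bounded by $\frac\pi2e^{2\rho}$ and asymptotic to it. By dominated
convergence, the number of events that the census taker finds in the hat
domain satisfies
\begin{equation}
  \lim_{\eta_{\rm c}\to\infty}e^{-2\eta_{\rm c}}N^{\rm CT}_{Im}
  =\frac\pi2\,Z_{Im}~.
  \label{eq-ct}
\end{equation}
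His relative probabilities are thus $Z_{Im}/Z_{Jm}$, whatever his worldline.

In an ensemble of causal patches, one must also decide how to compare clocks
in different types of hat. I stop the geodesics in type $m$ at
$\eta=\eta_{\rm c}+\log\lambda_m$, with arbitrary constants $\lambda_m>0$. If
$P_m$ is the probability of entering a hat of type $m$, the regulated causal
patch measure is
\begin{equation}
  p^{\rm CP}_I\propto\sum_m P_m\,\lambda_m^2\,Z_{Im}~.
  \label{eq-cp}
\end{equation}
Events with a finite expected number in the unregulated patch have vanishing
probability compared with these.

\section{Light-cone time from an arbitrary boundary volume}
\label{sec-volume}

\subsection{Definition}

By a \emph{boundary volume} I mean a finite measure $\mu$ on a family of
future-inextendible causal curves, or equivalently on their endpoints. Let
$\epsilon(p)$ be the measure of the curves that enter $I^+(p)$, and define $t$
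by Eq.~(\ref{eq-t}). This is a boundary version of Geroch's volume
functions~\cite{Ger70}. It includes the definitions of
Refs.~\cite{Bou09,BFLR10}. I impose no smoothness or symmetry on $\mu$.

Let $\epsilon_h$ be the measure of the curves that enter the hat $h$. By (A),
$\sum_h\epsilon_h\leq|\mu|$, where $|\mu|$ is the total measure. For a cut-off
value $\epsilon$, define
\begin{equation}
  W_h(s,\epsilon)=\Pi\{(w,\zeta):\epsilon(w,\zeta,s)>\epsilon\}~,\qquad
  W_m=\sum_{h\ {\rm of\ type}\ m}W_h~.
\end{equation}
The number of events $I$ prior to $t$ in hats of type $m$ is
\begin{equation}
  N_{Im}(t)=\int\nu_{Im}(ds)\,W_m(s,e^{-3t})~.
  \label{eq-N}
\end{equation}
By Eq.~(\ref{eq-reach}), increasing $s$ at fixed $(w,\zeta)$ can only shrink
the set of boundary points reached. Therefore
\begin{equation}
  W_h(s',\epsilon)\leq W_h(s,\epsilon)\qquad\mbox{for}\quad s'>s~.
  \label{eq-mono}
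\end{equation}

Call $\mu$ \emph{diffuse} on a hat if it gives zero weight to the tip and to
each individual generator. The geodesic congruence of Ref.~\cite{Bou09} is not
diffuse, since it puts all of $\epsilon_h$ on the tip.

\paragraph{Theorem 1}
\emph{Let $\epsilon_h>0$. If $\mu$ is not diffuse on $h$, then
$W_h(s,\epsilon)=\infty$ for all $s$ once $\epsilon$ is small enough. If $\mu$
is diffuse on $h$, then $W_h(s,\epsilon)$ is finite for all $s$ and all
$\epsilon>0$. In that case, for each $s$ there is a $c>0$ such that}
\begin{equation}
  W_h(s,\epsilon)\geq c\,\epsilon^{-2}\qquad
  \mbox{\emph{for all sufficiently small}}\ \epsilon~.
  \label{eq-lower}
\end{equation}

\subsection{Finiteness}

If the tip has positive weight, $\epsilon(p)$ is bounded below throughout the
hat, and $W_h$ diverges. If a generator has positive weight, rotate the
coordinates so that it lies at finite $w'$. For some $\ell_0>0$, its portion
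$\ell\geq\ell_0$ has positive weight. This whole portion is reached from the
region $|w-w'|^2<\ell_0\zeta-s\zeta^2$, whose $\Pi$-measure is
\[
  \int_0^{\ell_0/s}\pi(\ell_0\zeta-s\zeta^2)\,\frac{d\zeta}{\zeta^3}=\infty~.
\]

Now let $\mu$ be diffuse. Take any sequence of points on a fixed slice with
$\xi\to\infty$, and pass to a subsequence on which $\mathbf n$ converges. For
every $\mathbf y$ other than the limiting direction,
\[
  X^0-\mathbf y\cdot\mathbf X
  =e^\eta(\cosh\xi-\mathbf y\cdot\mathbf n\,\sinh\xi)\to\infty~.
\]
So almost every boundary point is eventually not reached, and
$\epsilon(p)\to0$ by dominated convergence. The region $\epsilon(p)>\epsilon$
of the slice is therefore bounded, and $W_h$ is finite.

At most $|\mu|/\epsilon$ hats have $\epsilon_h>\epsilon$, and the others do
not contribute. Thus, if $\mu$ is diffuse on all hats,
$N_{Im}(t)\leq Z_{Im}W_m(1,e^{-3t})$ is finite at every cut-off.

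\subsection{Growth}

To prove Eq.~(\ref{eq-lower}), I use a dyadic stopping argument of the
Calder\'on--Zygmund type. By countable additivity, there are an $\ell_0>0$ and
a half-open square $Q_0\subset\mathbb R^2$, of side
$d_0\leq\ell_0/(4\sqrt s)$, such that the measure
\[
  \sigma(Q)\equiv\mu\{(w',\ell):w'\in Q,\ \ell\geq\ell_0\}
\]
satisfies $\sigma_0\equiv\sigma(Q_0)>0$. Let $\epsilon<\sigma_0$. Call a
dyadic subsquare $Q$ of $Q_0$ heavy if $\sigma(Q)>\epsilon$, and light
otherwise. Since $\sigma$ has no atoms, every point of $Q_0$ lies in a light
square whose parent is heavy. Each heavy square has four children, so the
number $H$ of heavy squares obeys
\begin{equation}
  H\geq\frac{\sigma_0}{4\epsilon}~.
  \label{eq-H}
\end{equation}

To a heavy square $Q$ of side $d$, associate the box
\[
  w\in Q~,\qquad \frac{4d^2}{\ell_0}\leq\zeta<\frac{8d^2}{\ell_0}~.
\]
For a point in this box and any $w'\in Q$, each term on the left of
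Eq.~(\ref{eq-reach}) is less than $\ell_0/2$. Hence
$\epsilon(p)\geq\sigma(Q)>\epsilon$ throughout the box. Different squares give
disjoint boxes, each of $\Pi$-measure $3\ell_0^2/(128d^2)$.

There are at most $\frac43(d_0/d)^2$ dyadic squares of side $d$ or larger. So
the side of the $j$-th largest heavy square satisfies
$d^{-2}\geq3j/(4d_0^2)$. Summing over $j\leq H$ and using Eq.~(\ref{eq-H}),
\begin{equation}
  W_h(s,\epsilon)\geq\frac{3\ell_0^2}{128}\,\frac{3H^2}{8d_0^2}
  \geq\left(\frac{3\,\ell_0\,\sigma_0}{128\,d_0}\right)^2\frac1{\epsilon^2}~.
\end{equation}
This completes the proof of Theorem 1.

Suppose that $Z_{Im}>0$ and that $\mu$ gives weight to some hat of type $m$.
Choose $s_1$ with $\nu_{Im}([1,s_1])>0$. Eqs.~(\ref{eq-N}), (\ref{eq-mono})
and (\ref{eq-lower}) give
\begin{equation}
  N_{Im}(t)\geq{\rm const}\times e^{6t}
  \label{eq-six}
\end{equation}
at late times, with a positive constant. No boundary volume can therefore
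bring these events under the attractor law (\ref{eq-attr}).

Compare events $J$ that occur outside the hat domains. The sum
$C_J=\sum_{p\in J}\epsilon(p)$ is the number of them in a causal patch,
integrated over patches with the weight $\mu$~\cite{BouYan09}. Each event
prior to $t$ contributes more than $e^{-3t}$ to this sum, so
\begin{equation}
  N_J(t)\leq C_J\,e^{3t}~.
  \label{eq-out}
\end{equation}
If $C_J$ is finite, $J$ has vanishing probability compared with events in
hats, just as on the local side.

\section{Equivalence between light-cone time and the census taker}
\label{sec-equiv}

Comparing Eqs.~(\ref{eq-ct}) and (\ref{eq-N}), the two measures agree if
$W_m(s,\epsilon)$ becomes independent of $s$ as $\epsilon\to0$. I will show
that this happens for every boundary volume that regulates the hats.

\paragraph{Theorem 2}
\emph{Let $\mu$ be diffuse on all hats, and let it give positive weight to
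some hat of type $m$. Set $F_m(t)=W_m(1,e^{-3t})$. There is a set $E$ of
cut-off times, independent of $I$, such that}
\begin{equation}
  \lim_{t\to\infty,\ t\notin E}\frac{N_{Im}(t)}{F_m(t)}=Z_{Im}~.
  \label{eq-main}
\end{equation}
\emph{The total length of $E\cap[t_*,\infty)$ is $O(e^{-3t_*/4})$. In
particular, for $Z_{Jm}>0$, the ratio $N_{Im}/N_{Jm}$ tends to the census
taker's value $Z_{Im}/Z_{Jm}$ along the complement of $E$.}

\subsection{Comparing different FRW slices}

Eq.~(\ref{eq-mono}) supplies one of the two inequalities needed. For the
other, fix $s'>1$ and $b>1$, and compare the points
\[
  p=(w,\zeta,1)~,\qquad p'=(w,b\zeta,s')~.
\]
Say that a boundary point is \emph{lost} at $(w,\zeta)$ if $p$ reaches it but
$p'$ does not. The key fact is that a given boundary point is lost only on a
set of bounded measure.

Indeed, by Eq.~(\ref{eq-reach}), $(w',\ell)$ is lost precisely when
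\begin{equation}
  \frac{|w-w'|^2}{\zeta}+\zeta<\ell\leq\frac{|w-w'|^2}{b\zeta}+s'b\zeta~.
  \label{eq-lost}
\end{equation}
Comparing the outer expressions gives
\[
  |w-w'|<K\zeta~,\qquad K^2\equiv\frac{s'b-1}{1-1/b}~.
\]
The first inequality in Eq.~(\ref{eq-lost}) implies $\zeta<\ell$. The second
implies $\ell<(K^2/b+s'b)\,\zeta=(K^2+1)\,\zeta$. The $\Pi$-measure of the set
on which $(w',\ell)$ is lost is therefore at most
\begin{equation}
  \int_{\ell/(K^2+1)}^{\ell}\pi K^2\zeta^2\,\frac{d\zeta}{\zeta^3}
  =\pi K^2\log(K^2+1)\equiv C~.
\end{equation}
This constant does not depend on $w'$ or $\ell$. The tip and the exceptional
generator carry no weight and can be ignored.

Let $\Theta(w,\zeta)$ be the boundary volume lost at $(w,\zeta)$. By Fubini's
theorem, $\int\Theta\,d\Pi\leq C\epsilon_h$. Hence, for any $\delta>0$, the
set $\Theta>\delta$ has $\Pi$-measure at most $C\epsilon_h/\delta$. Off this
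set, $\epsilon(p)>\epsilon+\delta$ implies $\epsilon(p')>\epsilon$. The map
$\zeta\to b\zeta$ multiplies $\Pi$ by $b^{-2}$. Summing over all hats of type
$m$, I obtain
\begin{equation}
  W_m(s',\epsilon)\geq
  b^{-2}\left[W_m(1,\epsilon+\delta)-\frac{C|\mu|}{\delta}\right]~.
  \label{eq-compare}
\end{equation}

\subsection{Removing the cut-off}

The error term in Eq.~(\ref{eq-compare}) scales like $1/\delta$, whereas $W_m$
grows at least like $1/\epsilon^2$. This leaves room to take
$\delta\ll\epsilon$. It remains to control the effect of shifting the cut-off
by $\delta$. For this I adapt the argument of Borel's growth
lemma~\cite{Bor97}.

Write $F=F_m$. By Theorem 1, $F$ is finite and nondecreasing, and
$F(t)\geq ce^{6t}$ at late times. For $\epsilon=e^{-3t}$, choose
$\delta=F(t)^{-3/4}$. Then $\epsilon+\delta=e^{-3(t-\Delta)}$, where
\begin{equation}
  \Delta=\frac13\log\left(1+\frac\delta\epsilon\right)
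  \leq\frac{F(t)^{-3/4}e^{3t}}{3}\leq\frac{F(t)^{-1/4}}{3\sqrt c}~.
  \label{eq-Delta}
\end{equation}
For $j=1,2,\ldots$, define
\begin{equation}
  t_j=\inf\{t:F(t)\geq j^8\}~,\qquad
  E=\bigcup_j\left[t_j,\ t_j+\frac{1}{j^2\sqrt c}\right]~.
\end{equation}
The lower bound on $F$ gives $t_j\leq\frac16\log(j^8/c)$ for large $j$. So
when $t_*$ is large, the $j$-th interval can meet $[t_*,\infty)$ only if
$j\geq{\rm const}\times e^{3t_*/4}$. Summing the lengths of these intervals
gives the stated bound on $E$.

Take a late time $t\notin E$, and let $j$ be determined by
$j^8\leq F(t)<(j+1)^8$. Then $t\geq t_j$, and since $t\notin E$,
Eq.~(\ref{eq-Delta}) shows that $t-\Delta>t_j$. Therefore
$F(t-\Delta)\geq j^8$. Eqs.~(\ref{eq-mono}) and (\ref{eq-compare}) now give
\begin{equation}
  1\geq\frac{W_m(s',e^{-3t})}{F(t)}\geq
  b^{-2}\left[\left(\frac{j}{j+1}\right)^8-C|\mu|\,F(t)^{-1/4}\right]~.
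\end{equation}
The bracket tends to $1$ as $t\to\infty$. Since $b>1$ was arbitrary and $E$
depends on neither $b$ nor $s'$, the middle ratio tends to $1$ for every $s'$.
It is bounded by $1$, so dominated convergence in Eq.~(\ref{eq-N}) yields
Eq.~(\ref{eq-main}). This proves Theorem 2.

Taking the union of the finitely many exceptional sets, one finds
\begin{equation}
  N_I(t)=\sum_mF_m(t)\,[Z_{Im}+o(1)]
  \label{eq-mix}
\end{equation}
for events in hats. This has the form of Eq.~(\ref{eq-cp}). The boundary
volume affects only the weights $F_m(t)$ of the types, which play the role of
$P_m\lambda_m^2$.

\subsection{Exceptional cut-offs}

The set $E$ cannot be dropped from Theorem 2. To see this, consider a single
hat. For $j=1,2,\ldots$, let $\mathcal D_j$ be the disk of radius
$\rho_j\leq1/10$ centered at $w'=(3j,0)$. Spread a weight $4^{-j}$ uniformly
over $\mathcal D_j$ at $\ell=1$. Spread a further weight $4^{-j-1}$ uniformly
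over $\mathcal D_j$ at $\ell=20\rho_j^2$. I call these the first and second
layers of the disk. The resulting measure is diffuse.

For $s\geq1$, Eq.~(\ref{eq-reach}) requires $|w-w'|<1/2$, so no point reaches
two different disks. Set the cut-off to $\epsilon=4^{-j}$. Disks with index
greater than $j$ have total weight below $\epsilon$ and do not contribute.
Those with smaller index contribute a finite amount $A_j$ to
$W_h(40,4^{-j})$, which does not depend on $\rho_j$.

Now consider the disk $j$. On the slice $s=1$, a point with
$w\in\mathcal D_j$ and $10\rho_j^2<\zeta<20\rho_j^2$ has
$\zeta-\zeta^2>8\rho_j^2$. It reaches the entire first layer and a part of the
second of positive weight, so it is counted. Such points have $\Pi$-measure
$3\pi/(800\rho_j^2)$.

On the slice $s=40$, a point that reaches any of the second layer has
$\zeta<\rho_j^2/2$. It then reaches at most half of the first layer, so
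$\epsilon(p)\leq\frac34\,4^{-j}$. A point that reaches none of the second
layer has $\epsilon(p)\leq4^{-j}$. Neither is counted.

Choose the radii inductively so that $3\pi/(800\rho_j^2)\geq j(A_j+1)$. Then
\begin{equation}
  \frac{W_h(40,4^{-j})}{W_h(1,4^{-j})}\leq\frac1j\to0~.
\end{equation}
Along this sequence of cut-offs, events at $s=40$ have vanishing probability
relative to events at $s=1$. The census taker assigns them a positive ratio.

\section{Light rays and the ensemble of hats}
\label{sec-explicit}

I now construct cut-offs for which Eq.~(\ref{eq-global}) converges as an
ordinary limit and the weights in Eq.~(\ref{eq-mix}) can be computed.

\subsection{Light-cone time from light rays}
\label{sec-rays}

Timelike geodesics miss the null portion of a hat~\cite{GarVil08}, but light
rays end on it. Let us therefore emit light rays isotropically from
$\Sigma_0$, with unit number per volume, and let $\epsilon(p)$ be the number
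that enter $I^+(p)$.

To evaluate this, I assume in this subsection only that the multiverse is
conformally flat, as a Coleman--De~Luccia bubble is. Specifically, let
$\Sigma_0$ be a flat torus. Let its future be conformal to a past set in the
flat spacetime $\Sigma_0\times\{x^0>0\}$, with each hat domain mapped onto a
causal diamond.

The rays are then straight lines. Those with direction $\mathbf y$ cross a
surface $x^0=f(\mathbf x)$, $|\nabla f|\leq1$, with density
$(1-\mathbf y\cdot\nabla f)\,d^3x$. The average over $\mathbf y$ is $d^3x$. So
$\epsilon(p)$ is the volume of the spatial projection of the part of the
boundary that $p$ reaches. In pure de~Sitter space this agrees with the
definition of Ref.~\cite{Bou09}.

Let $p$ lie in a hat domain with tip $q$, and write $q-p=(D^0,\mathbf D)$. The
projection is the ellipsoid $|\mathbf x-\mathbf x_p|+|\mathbf x-\mathbf
x_q|<D^0$. Its volume is
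\begin{equation}
  \epsilon(p)=\frac\pi6\,D^0\left[(D^0)^2-|\mathbf D|^2\right]~.
  \label{eq-ellipsoid}
\end{equation}

Let the diamond have radius $r$ in its rest frame, and let that frame move
with velocity $\mathbf v_h$ and Lorentz factor $\Gamma$. A conformal map from
the hat domain to the diamond, preserving time orientation, is unique up to
isometries of the FRW slices and a shift of $\eta$. I write the shift as
$\log L_h$ and define
\begin{equation}
  U=e^{\eta-\xi}/L_h~,\qquad V=e^{\eta+\xi}/L_h~.
\end{equation}
In the rest frame, the retarded and advanced times of $p$ are
$r(U-1)/(U+1)$ and $r(V-1)/(V+1)$. It follows that
\[
  (D^0)^2-|\mathbf D|^2=\frac{4r^2}{(1+U)(1+V)}~,\qquad
  D^0=\Gamma r\left[\frac{1-\mathbf v_h\cdot\mathbf n}{1+U}
  +\frac{1+\mathbf v_h\cdot\mathbf n}{1+V}\right]~.
\]
With $\epsilon_h=\frac{4\pi}3\Gamma r^3$, Eq.~(\ref{eq-ellipsoid}) becomes
\begin{equation}
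  \epsilon(p)=\frac{\epsilon_h}{2(1+U)(1+V)}
  \left[\frac{1-\mathbf v_h\cdot\mathbf n}{1+U}
  +\frac{1+\mathbf v_h\cdot\mathbf n}{1+V}\right]~.
  \label{eq-rays}
\end{equation}

The bracket is at most $2$, so $\epsilon(p)\leq\epsilon_h/V$. The counted
region of a slice thus lies in the ball
$e^\xi<e^{-\eta}L_h\epsilon_h/\epsilon$, and
\begin{equation}
  \epsilon^2\,W_h(s,\epsilon)\leq\frac\pi2L_h^2\epsilon_h^2~.
  \label{eq-dom}
\end{equation}
As $\xi\to\infty$ at fixed $\eta$, the product $V\epsilon(p)$ tends to
$\epsilon_h(1-\mathbf v_h\cdot\mathbf n)/2$, uniformly in $\mathbf n$. Using
$\int_0^\xi\sinh^2\xi'\,d\xi'\sim e^{2\xi}/8$, one finds
\begin{equation}
  \lim_{\epsilon\to0}\epsilon^2\,W_h(s,\epsilon)
  =\frac{L_h^2\epsilon_h^2}{32}\int d\Omega\,(1-\mathbf v_h\cdot\mathbf n)^2
  =\frac\pi8\left(1+\frac{v_h^2}3\right)L_h^2\epsilon_h^2~.
  \label{eq-lim}
\end{equation}
The limit is independent of $s$. By Eq.~(\ref{eq-dom}), dominated convergence
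applies to both the sum over hats and the integral over $s$. This proves the
following.

\paragraph{Theorem 3}
\emph{If $\sum_hL_h^2\epsilon_h^2<\infty$, which holds whenever the $L_h$ are
bounded, the light-ray cut-off satisfies}
\begin{equation}
  \lim_{t\to\infty}e^{-6t}N_I(t)=\frac\pi8\sum_h
  \left(1+\frac{v_h^2}3\right)L_h^2\,\epsilon_h^2\,Z_{I\,m(h)}
  \label{eq-raysum}
\end{equation}
\emph{for events in hats. Here $m(h)$ is the type of $h$.}

\medskip
Thus the exponent in Eq.~(\ref{eq-six}) is sharp. Note that each early hat
keeps a finite share of the sum. This cut-off is dual to the census taker in
every type of hat, but the weights of the types remember the early history of
the multiverse.

\subsection{The full causal patch ensemble}
\label{sec-ensemble}

Now drop the assumption of conformal flatness, and return to the geodesic
congruence of Ref.~\cite{Bou09}. Let $\epsilon_h$ be the volume of the
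geodesics entering $h$, with $\Sigma_0$ normalized to unit volume. Outside the
hat domains, I leave $\epsilon(p)$ unchanged. Inside $h$, I spread the weight
$\epsilon_h$ over the null boundary according to Eq.~(\ref{eq-rays}) with
$\mathbf v_h=0$:
\begin{equation}
  \epsilon(p)=\epsilon_h\,g(U,V)~,\qquad
  g(U,V)=\frac{2+U+V}{2(1+U)^2(1+V)^2}~.
  \label{eq-splice}
\end{equation}
The constant $L_h$ is now ours to choose. The choice of spatial origin does
not affect the counts, by homogeneity.

The resulting $t$ is nondecreasing along every timelike curve. Inside a hat it
is strictly increasing, because $U$ and $V$ increase and $g$ decreases in both
arguments. On entering a hat it cannot decrease, because $g<1$ and every
outside point in the past of the hat domain has $\epsilon(p)\geq\epsilon_h$.

For attractor initial conditions I need one input from earlier work. Let
$B_m(\epsilon)$ be the expected number of hats of type $m$ with
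$\epsilon_h>\epsilon$. The rate equations for light-cone time give
\begin{equation}
  \lim_{\epsilon\to0}\epsilon^{\gamma/3}B_m(\epsilon)=c_m~,\qquad
  0<\gamma<3~,
  \label{eq-B}
\end{equation}
where the ratios of the $c_m$ are fixed by the decay rates and not by
$\Sigma_0$. (See Ref.~\cite{BouYan09}, and Eqs.~(2.16) and (2.20) of
Ref.~\cite{BouMai12}.) This is derived there for small decay rates. I take it
as a hypothesis in part (b) below, where sums over hats are understood as
expectation values.

\paragraph{Theorem 4}
\emph{Let the constants $\lambda_m$ of the local regulator be given, and
define light-cone time in hats by Eq.~(\ref{eq-splice}).}
\begin{itemize}
\item[(a)] \emph{With $L_h=\lambda_{m(h)}\epsilon_h^{-1/2}$, the probabilities
  of events in hats equal those of the regulated causal patch, started on the
  same surface $\Sigma_0$. This holds for every arrangement of bubbles.}
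\item[(b)] \emph{With $L_h=\lambda_{m(h)}\epsilon_h^{-1}$, and assuming
  Eq.~(\ref{eq-B}), they equal those of the regulated causal patch with
  attractor initial conditions.}
\end{itemize}

For (a), note that $P_m=\sum_{h\ {\rm of\ type}\ m}\epsilon_h$ and
$L_h^2\epsilon_h^2=\lambda_{m(h)}^2\epsilon_h$. The latter is summable.
Eqs.~(\ref{eq-dom}) and (\ref{eq-lim}) depend only on the form of
$\epsilon(p)$ within a hat, so they apply here. They give
\begin{equation}
  \lim_{t\to\infty}e^{-6t}N_I(t)=\frac\pi8\sum_mP_m\lambda_m^2Z_{Im}~,
\end{equation}
in agreement with Eq.~(\ref{eq-cp}).

To prove (b), let $\widehat W(s,x)$ denote $W_h(s,x)$ for a hat with
$L_h=\epsilon_h=1$. Shifting $\eta$ shows that in general
$W_h(s,\epsilon)=L_h^2\,\widehat W(s/L_h^2,\epsilon/\epsilon_h)$. With
$x_h\equiv\epsilon/\epsilon_h$, it follows that
\begin{equation}
  W_m(s,\epsilon)=\frac{\lambda_m^2}{\epsilon^2}
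  \sum_{h\ {\rm of\ type}\ m,\ x_h<1}
  x_h^2\,\widehat W\!\left(\frac{s\,\epsilon_h^2}{\lambda_m^2},x_h\right)~.
  \label{eq-Wm}
\end{equation}
By Eq.~(\ref{eq-dom}), each term in the sum is at most $\pi/2$.

I need the limit of $\widehat W$ at small first argument. On the slice $s$ of
the unit hat,
\[
  g=\frac{2+Y}{2(1+s+Y)^2}~,\qquad Y=2\sqrt s\,\cosh\xi~.
\]
For $s\leq3$ this decreases with $\xi$, so the region $g>x$ is a ball. As
$s\to0$, the value of $\sqrt s\,e^\xi$ on its surface tends to the solution
$V_x$ of $g(0,V_x)=x$. Hence
\begin{equation}
  \lim_{s\to0}\widehat W(s,x)=\omega(x)\equiv\frac\pi2V_x^2~.
\end{equation}
The functions are monotonic in $x$ and the limit is continuous, so the
convergence is uniform on $[x_0,1]$ for any $x_0>0$.

The number of hats of type $m$ with $x_h<x$ is $B_m(\epsilon/x)$. After
multiplication by $\epsilon^{\gamma/3}$, it tends to $c_mx^{\gamma/3}$. So the
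terms with $x_h<x_0$ contribute at most $\frac\pi2c_mx_0^{\gamma/3}$ to the
rescaled sum in the limit. The remaining hats have
$\epsilon_h\leq\epsilon/x_0\to0$, and for them $\widehat W$ can be replaced by
$\omega$. Taking $\epsilon\to0$ and then $x_0\to0$ in Eq.~(\ref{eq-Wm}),
\begin{equation}
  \lim_{\epsilon\to0}\epsilon^{2+\gamma/3}\,W_m(s,\epsilon)
  =C_\gamma\,c_m\lambda_m^2~,\qquad
  C_\gamma=\int_0^1x^2\omega(x)\,d\big(x^{\gamma/3}\big)~.
\end{equation}
The constant $C_\gamma$ is positive and finite, and it depends on neither $s$
nor $m$. By Eq.~(\ref{eq-mono}), dominated convergence applies to
Eq.~(\ref{eq-N}), and
\begin{equation}
  \lim_{t\to\infty}e^{-(6+\gamma)t}N_I(t)
  =C_\gamma\sum_mc_m\lambda_m^2Z_{Im}~.
  \label{eq-attrhat}
\end{equation}

On the local side, attractor initial conditions mean that the patches start on
a slice of the original light-cone time,
$\epsilon(p)=\epsilon_0$, with $\epsilon_0\to0$~\cite{BouYan09}. The hats
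nucleated after this slice are those with $\epsilon_h\leq\epsilon_0$, and each
is entered with probability proportional to $\epsilon_h$. By
Eq.~(\ref{eq-B}),
\begin{equation}
  P_m\propto\int_0^{\epsilon_0}B_m(y)\,dy-\epsilon_0B_m(\epsilon_0)
  =\left[\frac{\gamma\,c_m}{3-\gamma}+o(1)\right]\epsilon_0^{1-\gamma/3}~.
\end{equation}
Thus $P_m\propto c_m$ in the limit, and Eq.~(\ref{eq-cp}) agrees with
Eq.~(\ref{eq-attrhat}). This proves Theorem 4.

The cut-off of part (b) retains the known duality. Consider events outside the
hats that obey Eq.~(\ref{eq-attr}), and hence have a finite causal patch
count. Their light-cone time is unchanged, so their relative probabilities
agree with the causal patch by Ref.~\cite{BouYan09}. For two events in hats,
agreement is Theorem 4. For one event of each kind, both measures give
relative probability zero to the outside event, provided that the sum in
Eq.~(\ref{eq-attrhat}) is positive.

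\section{Discussion}
\label{sec-discussion}

Ref.~\cite{Bou09} asked whether the divergence of light-cone time in hats can
be removed without altering it elsewhere, and whether the null boundary has a
role to play. Within the FRW approximation, both answers are yes. The
divergence comes from placing the boundary volume on the tip. Once the volume
is spread diffusely over the null boundary, the cut-off is finite and is dual
to the census taker.

In one respect this duality is more rigid than the one known outside hats.
Within a type of hat, it needs neither an attractor nor special initial
conditions, and the details of the boundary volume drop out. For example, the
volume may be an area measure on a single cross-section of the null boundary,
as close as one likes to the rim emphasized in Ref.~\cite{FreSek06}. The
relative weights of different types are not universal on either side. Light
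rays fix them in one way, by Eq.~(\ref{eq-raysum}). The values of $L_h$ in
Theorem 4 were instead chosen to match a given local regulator, and I have not
derived them from an independent principle.

Making the cut-off finite does not make hats unimportant. Suppose that
observers exist in some hat with nonzero boundary volume, and that observers
elsewhere have a finite causal patch count. By Eqs.~(\ref{eq-six}) and
(\ref{eq-out}), every boundary volume that regulates the hats then predicts
$\Lambda=0$ with probability one. Under these assumptions, a cut-off that
agrees with observation requires that hats be uninhabited, that they be given
no volume, or that $\epsilon$ not be defined by an additive measure.

Two limitations remain. The first is that I have neglected collisions, which
disturb the FRW geometry of a hat. The second is that the census taker's past
extends beyond the hat domain, into the parent vacuum and into colliding
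bubbles~\cite{Fre11}. Events there can also have an infinite causal patch
count, and the theorems above do not determine their probabilities. Extending
the duality to them will require an estimate like Eq.~(\ref{eq-compare}) for a
boundary that is itself shaped by the collisions.

\end{document}
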